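\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Pb}{\mathbb P}
\newcommand{\Eb}{\mathbb E}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\Db}{\mathbb D}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Lf}{\mathfrak L}
\newcommand{\Ks}{\mathsf K}
\newcommand{\pk}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Fill}{\mathrm{Fill}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\conn}[1]{\overset{#1}{\longleftrightarrow}}

\title{Percolation of the discrete GFF in the critical loop-soup carpet\\ A sharp transition at a finite level}
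\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the discrete Gaussian free field $\varphi$ in a planar box of size $N$, coupled with the critical random walk loop soup. Gao, Nolin and Qian proved that the box is crossed by a path which stays in the carpet of the soup and on which $|\varphi|\le C\sqrt{\log\log N}$. They asked whether this level can be lowered.

We show that such crossings undergo a sharp phase transition at a level $\lambda_c\in(0,\infty)$ which does not depend on $N$. Below $\lambda_c$, the crossing probability is exponentially small in $N$. At $\lambda_c$ and above, it tends to $1$, and the low part of the carpet attached to the boundary converges to the whole CLE$_4$ carpet.

The proof has two ingredients. The first is a stochastic domination: the loop soup together with its high vertices is smaller than the loop soup on the metric graph. The second is that any essential local enhancement makes the critical Brownian loop soup percolate, even if the enhancement is correlated with the loops.
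\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about long paths on which the planar discrete Gaussian free field (DGFF) stays small in absolute value. Le Jan's isomorphism realizes the square of this field as the occupation field of a random walk loop soup (RWLS). One can therefore ask for more, namely that the path also avoid the inside of every cluster of loops. We determine the phase diagram of this problem.

The main result is stated in Section~\ref{sec:gff} and the scaling limit in Section~\ref{sec:geometry}. Section~\ref{sec:strategy} describes the proof, and Section~\ref{sec:open} lists what is left open.

\subsection{Discrete Gaussian free field}\label{sec:gff}

Let $B_N=[-N,N]^2\cap\Zb^2$. Let $\varphi_N$ be the DGFF in $B_N$, whose covariance is the Green's function of simple random walk killed on leaving $B_N$. We couple it with a RWLS $\Lc_N$ of intensity $1/2$ whose occupation field is $\varphi_N^2/2$ \cite{LeJan}. The \emph{carpet} of $\Lc_N$ is the union of the external boundaries of its outermost clusters (see Section~\ref{sec:rwls}).

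\begin{definition}
Let $\Dc_N(\lambda)$ be the event that some nearest-neighbor path in the carpet of $\Lc_N$, with $|\varphi_N|\le\lambda$ at each of its vertices, joins the left and right sides of $B_N$. Let $\Dc'_N(\lambda)$ be the event that such a path crosses $B_{N/2}$ from left to right.
\end{definition}

In the bulk, $|\varphi_N|$ is typically of order $\sqrt{\log N}$. Aru, Garban and Sep\'ulveda \cite{AGS} nevertheless conjectured that $\{|\varphi_N|\le\lambda\}$ percolates for a constant $\lambda$. Gao, Nolin and Qian \cite[Theorems~1.1 and~1.10]{GNQ} proved that, for large $C$,
\begin{equation}\label{eq:GNQ}
\Pb\big(\Dc_N(C\sqrt{\log\log N})\big)=1-O\big((\log N)^{-cC^2}\big),\qquad
\liminf_{N\to\infty}\Pb\big(\Dc'_N(C\sqrt{\log\log N})\big)>0 .
\end{equation}
Their question (Q1) asks whether the level can be improved, with and without the carpet constraint.

Fang and Xu \cite{FX} recently showed that the smallest $\lambda$ for which $\{|\varphi_N|\le\lambda\}$ crosses $B_{N/2}$ is tight. As they point out, their theorem covers neither crossings of the full box nor crossings in the carpet. A numerical study of the transition for two-sided level sets appears in \cite{Num}. In the carpet, a constant level was known for soups of intensity $\alpha<1/2$ \cite{GNQ}. That proof needs a four-arm exponent larger than $2$, and the exponent equals $2$ when $\alpha=1/2$.

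\subsubsection*{Main result}

\begin{theorem}\label{thm:main}
There exists $\lambda_c\in(0,\infty)$ with the following properties.
\begin{enumerate}[(i)]
\item If $\lambda<\lambda_c$, there are $c(\lambda),C(\lambda)>0$ such that $\Pb(\Dc_N(\lambda)\cup\Dc'_N(\lambda))\le Ce^{-cN}$ for all $N$.
\item If $\lambda\ge\lambda_c$, then
\[
\lim_{N\to\infty}\Pb(\Dc_N(\lambda))=1
\quad\text{and}\quad
0<\liminf_{N\to\infty}\Pb(\Dc'_N(\lambda))\le\limsup_{N\to\infty}\Pb(\Dc'_N(\lambda))<1 .
\]
\end{enumerate}
Moreover, there are universal $c,C>0$ such that, for all $N\ge1$ and $\lambda>0$,
\begin{equation}\label{eq:tail}
\Pb(\Dc_N(\lambda))\ge1-Ce^{-c\lambda^2}.
\end{equation}
\end{theorem}

So the optimal level in \eqref{eq:GNQ} is a constant, and it is the same constant for boundary and bulk crossings. The critical level itself belongs to the percolating phase. Taking $\lambda=C\sqrt{\log\log N}$ in \eqref{eq:tail} gives back the rate in \eqref{eq:GNQ}. All the lower bounds remain true if the carpet constraint is dropped.

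\begin{remark}
A soup of intensity $\alpha\le1/2$ can be realized inside the critical one. It then has a larger carpet and a smaller occupation field. Hence, for every such $\alpha$, a carpet crossing of $B_N$ with occupation at most $\lambda_c^2/2$ exists with probability tending to $1$. In particular the threshold stays bounded as $\alpha\uparrow1/2$.
\end{remark}

\subsection{Geometry of the low paths}\label{sec:geometry}

The outer boundaries of the outermost clusters of $\Lc_N$ converge to the conformal loop ensemble CLE$_4$ \cite{BCL,Lupu19}. Requiring $|\varphi_N|\le\lambda$ removes vertices everywhere in the carpet, which could close narrow passages between clusters at all scales. The next theorem shows that this has no macroscopic effect, down to and including $\lambda_c$.

Let $\mathcal O_N(\lambda)$ be the set of vertices joined to a side of $B_N$ by a path in the carpet on which $|\varphi_N|\le\lambda$. The CLE$_4$ carpet is the set of points of $[-1,1]^2$ that are not strictly inside a CLE$_4$ loop.

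\begin{theorem}\label{thm:limit}
For every $\lambda\ge\lambda_c$, the set $N^{-1}\mathcal O_N(\lambda)$ converges in law to the CLE$_4$ carpet, for the Hausdorff distance.
\end{theorem}

\subsection{Strategy of the proof}\label{sec:strategy}

We do not use the arm estimates on which \cite{GNQ} is based.

\subsubsection*{Domination by the metric graph}

The clusters of the soup on the metric graph are obtained from those of the RWLS by opening extra edges \cite{Lupu16}. We show that, in law, these extra edges contain all edges at high vertices (Theorem~\ref{thm:dom}). To do so we condition on which edges the loops cross, and on the parities of the crossing numbers. The field $|\varphi_N|$ is then ferromagnetic, and an uncrossed edge acts on its endpoints as a zero boundary condition. Such an endpoint is therefore unlikely to be high, even if all other vertices are. Related uses of monotonicity for conditioned free fields appear in \cite{SS,AGS}. Fang and Xu \cite{FX} also compare high vertices with independently opened edges, by an exploration argument. The domination gives \eqref{eq:tail} and $\lambda_c<\infty$.

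\subsubsection*{Enhancements of the critical Brownian loop soup}

We define $\lambda_c$ by a finite-size criterion. Suppose that, in some subsequential scaling limit, a blocking path is not contained in a single filled CLE$_4$ loop. We place an independent copy of this limit in each cell of a grid. Theorem~\ref{thm:enh} says that the Brownian loop soup decorated in this way crosses large rectangles with probability close to $1$. Back on the lattice, this forces $\lambda<\lambda_c$.

The notion of an essential enhancement is due to Aizenman and Grimmett \cite{AG}. We bound the derivative in the density of decorations by exploring one cluster, as in Duminil-Copin and Tassion \cite{DCT}. Chang, Du and Li \cite{CDL} used Bernoulli sprinkling and the two-point function to locate the critical intensity of metric graph soups on transient graphs. Here the decorations depend on the loops in an unknown way, and we deal with this by inserting one loop. We also need to apply the differential inequality twice. The second application, together with Hardy's inequality, gains a factor equal to the number of scales.

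\subsection{Open questions}\label{sec:open}

The level $\lambda_c$ is an upper bound for the threshold without the carpet constraint, and we do not decide whether the two differ. We do not estimate the correlation length as $\lambda\uparrow\lambda_c$. Finally, our proof of sharpness uses the intensity $1/2$ through Lemma~\ref{lem:two}. It does not answer question (Q3) of \cite{GNQ}, which concerns $\alpha<1/2$.

\subsection{Organization of the paper}

Section~\ref{sec:setup} fixes notation and Section~\ref{sec:prelim} collects the inputs. The domination is proved in Section~\ref{sec:dom}, and the enhancement theorem in Section~\ref{sec:enh}. These two sections are independent. They are combined in Section~\ref{sec:proof}.

\section{Setup and notations}\label{sec:setup}

\subsection{Notations}

We write $d$ for the $\ell^\infty$ distance and $\dist$ for the Euclidean one. Let $Q_t(x)=x+(-t,t)^2$, let $\Db(z,r)$ be the open disc of center $z$ and radius $r$, and let $\Sigma^\eps$ be the open Euclidean $\eps$-neighborhood of a set $\Sigma$. A \emph{continuum} is a non-empty compact connected set.

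In $\Zb^2$, paths use nearest-neighbor steps, and $*$-paths may also use diagonal steps. For finite $D\subset\Zb^2$, $G_D$ is the Green's function of simple random walk killed on leaving $D$. For a bounded open set $V$ in the plane, $G_V$ is that of Brownian motion. The constants $c,C$ are positive and may change from line to line.

\subsection{Random walk loop soup}\label{sec:rwls}

We follow the conventions of \cite{GNQ}. The critical RWLS is the Poisson process of unrooted lattice loops with intensity $\frac12\,4^{-|\gamma|}/J(\gamma)$, where $|\gamma|$ is the length of $\gamma$ and $J(\gamma)$ its multiplicity. Each visit of a loop to a vertex lasts an independent $\mathrm{Exp}(1)$ time. Each vertex $x$ also carries a trivial loop, of independent duration $\tau_x\sim\Gamma(1/2,1)$.

For finite $D$, let $\Lc_D$ be the set of loops contained in $D$, and let $X_D(x)$ be the total time they spend at $x$. We put $\rho_x=\sqrt{2X_D(x)}$, so that $\rho=|\varphi_N|$ when $D=B_N$. Let $\omega$ be the set of edges crossed by $\Lc_D$. The \emph{clusters} are the connected components of the graph $(D,\omega)$.

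For a cluster $\mathcal C$, let $\Fill(\mathcal C)$ be the complement of the unbounded $*$-component of $\Zb^2\setminus\mathcal C$. Any two fillings are nested or disjoint, and $\mathcal C$ is \emph{outermost} if its filling is maximal. The \emph{external boundary} of $\mathcal C$ consists of the vertices of $\Fill(\mathcal C)$ with a $*$-neighbor outside $\Fill(\mathcal C)$. It is contained in $\mathcal C$. Call a vertex \emph{covered} if one filling contains it together with its eight $*$-neighbors. The carpet is then the set of vertices of $D$ that are not covered.

\begin{definition}
A vertex $x\in D$ is \emph{$\lambda$-blocked} for $\Lc_D$ if it is covered or if $\rho_x>\lambda$.
\end{definition}

A vertex that is $\lambda$-blocked for $\Lc_D$ remains so for $\Lc_{D'}$ when $D'\supset D$. By planar duality, $\Dc_N(\lambda)$ fails if and only if a $*$-path of $\lambda$-blocked vertices crosses $B_N$ from top to bottom. The same holds for $\Dc_N'(\lambda)$ and $B_{N/2}$.

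\subsection{Brownian loop soup}

Let $\Lf$ be the Brownian loop soup \cite{LawW} of intensity $1/2$ (central charge $1$), and let $\nu$ be its intensity measure. For open $U$, let $\Lf_U$ be the set of its loops contained in $U$. Two loops are in the same cluster if a finite chain of intersecting loops joins them.

The \emph{hull} of a bounded set is the complement of the unbounded component of the complement of its closure. The hulls of the outermost clusters of $\Lf_U$ are called the \emph{filled clusters}. The hull of a single loop $\gamma$ is a closed Jordan domain (see \cite{W08}), and we denote its interior by $O(\gamma)$.

\section{Preliminary results}\label{sec:prelim}

\subsection{Known results}

We use freely the Mecke formula and the Harris inequality for Poisson processes, the FKG inequality for log-supermodular densities, and classical estimates for planar Brownian motion.

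For an edge $e=xy$ of $D$, put $J_e=\rho_x\rho_y/4$, and let $n_e$ be the total number of crossings of $e$ by $\Lc_D$.

\begin{lemma}[\cite{W16,LW}]\label{lem:current}
The joint law of $(\rho,n)$ is proportional to
\[
\ind\Big\{\sum_{e\ni x}n_e\text{ is even for all }x\Big\}\ \prod_e\frac{J_e^{n_e}}{n_e!}\ \prod_{x\in D}e^{-\rho_x^2/2}\,\ind_{\rho_x>0}\,d\rho_x .
\]
\end{lemma}

\begin{lemma}[\cite{Lupu16}]\label{lem:lupu}
Given $\Lc_D$, add to $\omega$ each other edge $e$ of $D$ independently with probability $1-e^{-J_e}$, and call the result $\tilde\omega$. Then $\tilde\omega$ has the law of the set of edges on which the metric graph GFF does not vanish, and
\[
\Pb\big(x\conn{\tilde\omega}y\big)=\frac2\pi\arcsin\frac{G_D(x,y)}{\sqrt{G_D(x,x)G_D(y,y)}}\le G_D(x,y).
\]
\end{lemma}

\begin{lemma}[\cite{SW}]\label{lem:SW}
Let $Q$ be an open square. The filled clusters of $\Lf_Q$ are disjoint closed Jordan domains contained in $Q$, and their boundaries form a CLE$_4$. For each $\eps>0$, only finitely many of them have diameter larger than $\eps$, and with positive probability none has.
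\end{lemma}

The rescaled RWLS in a rectangle converges in law to the Brownian loop soup, in the sense of uniform convergence of the macroscopic loops \cite{LTF}.

\begin{lemma}[\cite{BCL}]\label{lem:BCL}
Suppose that this convergence holds almost surely. Let $O$ be either $O(\gamma)$ for a loop $\gamma$ of the limit, or the interior of a filled cluster. Then every compact subset of $O$ eventually contains only covered vertices.
\end{lemma}

Indeed, it is shown in \cite[Sections~3--5]{BCL} that a finite subcluster is approximated by a subcluster of lattice loops, with Hausdorff convergence of the hull and of its boundary. It is also shown there that each cluster is approximated in the same sense by finite subclusters. A compact connected subset of $O$ with non-empty interior thus eventually meets the approximating hull and stays away from its boundary.

\subsection{Further results}

The first lemma expresses the criticality of the soup.

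\begin{lemma}\label{lem:two}
Let $V$ be a bounded open set with connected complement. Let $\Db(z_1,r_1)$ and $\Db(z_2,r_2)$ be disjoint discs with $r_i\le\dist(z_i,V^c)\le300\,r_i$. The probability that one cluster of $\Lf_V$ meets both discs is at least $c\,G_V(z_1,z_2)$, with $c$ universal.
\end{lemma}

\begin{proof}
We may assume that $V$ is connected, hence simply connected. By \cite[Theorems~1 and~2]{ALS}, the continuum GFF in $V$ can be written as $\Phi=\sum_k\sigma_k\nu_k$. Here $\nu_k$ is a measure supported on, and determined by, the closure of the $k$-th cluster of $\Lf_V$. The $\sigma_k$ are independent symmetric signs, independent of the clusters.

Let $f_i$ be a fixed smooth radial probability density, rescaled and centered so as to have compact support in $\Db(z_i,r_i)$. Up to a common normalization, the variables $(\Phi,f_1)$ and $(\Phi,f_2)$ have covariance $G_V(z_1,z_2)$, and their variances are bounded by Koebe's theorem. Given the clusters, and on the event that none meets both discs, these two variables are independent and symmetric. The probability in question is therefore at least
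\[
\Eb\big[\mathrm{sgn}(\Phi,f_1)\,\mathrm{sgn}(\Phi,f_2)\big]=\frac2\pi\arcsin\mathrm{Corr}\big((\Phi,f_1),(\Phi,f_2)\big)\ge c\,G_V(z_1,z_2).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:dust}
Let $\Delta\subset Q$ be open squares. Let $\Lf^\eta$ consist of $\Lf_\Delta$ and of the loops of $\Lf_Q$ with diameter at most $\eta$. Consider the clusters of $\Lf^\eta$ that are not clusters of $\Lf_\Delta$. Almost surely, the supremum of their diameters tends to $0$ as $\eta\to0$.
\end{lemma}

\begin{proof}
Let $s(\eta)$ be the supremum of the diameters of the clusters formed by the loops of $\Lf_Q$ with diameter at most $\eta$. By Kolmogorov's zero-one law, $s(0+)$ is constant. By the last assertion of Lemma~\ref{lem:SW}, this constant is $0$.

Let $t(\eta)$ be the supremum of the diameters of the clusters of $\Lf_\Delta$ that come within distance $\eta$ of $\partial\Delta$. By Lemma~\ref{lem:SW}, $t(\eta)\to0$. Take a cluster of $\Lf^\eta$ as in the statement. Each cluster of $\Lf_\Delta$ inside it meets a loop of $\Lf^\eta\setminus\Lf_\Delta$, so has diameter at most $t(\eta)$. The whole cluster thus has diameter at most $s(\eta\vee t(\eta))$.
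\end{proof}

\section{Absence of blocking paths at high levels}\label{sec:dom}

For $H\subset D$, let $E(H)$ be the set of edges of $D$ with at least one endpoint in $H$. In this section we prove the following comparison and deduce \eqref{eq:tail}.

\begin{theorem}\label{thm:dom}
There is a universal $\lambda_0$ such that, for every finite $D\subset\Zb^2$ and every $\lambda\ge\lambda_0$, the edge set $\omega\cup E(\{\rho>\lambda\})$ is stochastically dominated by $\tilde\omega$.
\end{theorem}

\subsection{The field given the trace of the loops}

Let $\Tc$ record, for each edge $e$, whether $n_e$ is zero, odd, or even and positive. It determines $\omega$. By Lemma~\ref{lem:current}, the conditional density of $\rho$ given $\Tc$ is proportional to
\begin{equation}\label{eq:cond}
\prod_{x\in D}e^{-\rho_x^2/2}\,\ind_{\rho_x>0}\ \prod_{e\in\omega}w_e(J_e),\qquad w_e\in\{\sinh,\ \cosh-1\}.
\end{equation}
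The function $Jw_e'(J)/w_e(J)$ equals $J\coth J$ or $J\coth(J/2)$, so it is increasing. Hence $(s,t)\mapsto\log w_e(st/4)$ has a non-negative mixed derivative. The density \eqref{eq:cond}, and its restriction to any product of intervals, therefore satisfies the FKG inequality.

Call $x\in D$ \emph{exposed} if one of the four edges of $\Zb^2$ at $x$ is not in $\omega$. Let $H_\lambda$ be the set of exposed vertices with $\rho_x>\lambda$. Then
\begin{equation}\label{eq:exposed}
\omega\cup E(\{\rho>\lambda\})=\omega\cup E(H_\lambda).
\end{equation}
Let $Y_p$ be a Bernoulli site percolation on $D$ with parameter $p$, independent of $\Tc$.

\begin{lemma}\label{lem:upper}
Let $p(\lambda)=4e^{-\lambda^2/512}$. For all $\lambda$ larger than a universal constant, and conditionally on $\Tc$, the set $H_\lambda$ is stochastically dominated by $Y_{p(\lambda)}$.
\end{lemma}

\begin{proof}
Fix $\Tc$ and an exposed vertex $x$. For $I\subset D\setminus\{x\}$, let $\mu_I$ be the law \eqref{eq:cond} conditioned on $\rho>\lambda$ on $I$, and let $\mu=\mu_{D\setminus\{x\}}$. For $I'\subset D\setminus(I\cup\{x\})$, the FKG inequality gives
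\[
\mu_I(\rho_x>\lambda\mid\rho\le\lambda\text{ on }I')\le\mu_I(\rho_x>\lambda)\le\mu(\rho_x>\lambda).
\]
We can reveal $H_\lambda$ one vertex at a time, so it is enough to show that $\mu(\rho_x>\lambda)\le p(\lambda)$.

\textbf{Step 1: a Gaussian comparison.} Write $w_e(J)=\frac12e^Jv_e(J)$, so that $(1-e^{-J})^2\le v_e(J)\le1$. Let $M=\mathrm{Id}-\frac14A$, where $A$ is the adjacency matrix of $(D,\omega)$. Let $\psi$ be the centered Gaussian vector with covariance $M^{-1}$. Then $\mu$ is the law of $\psi$ reweighted by $\Theta(\psi)$, where
\[
\Theta(\rho)=\ind_{\rho_x>0}\prod_{y\ne x}\ind_{\rho_y>\lambda}\prod_{e\in\omega}v_e(J_e)\in[0,1].
\]
If $m$ is a vector with $Mm\ge0$, then $e^{\langle Mm,\rho\rangle}$ is increasing in $\rho$. Tilting $\mu$ by this function shifts the mean of $\psi$ by $m$. By the FKG inequality,
\begin{equation}\label{eq:tilt}
\mu(\rho_x>\lambda)\le\frac{\Pb(m_x+\psi_x>\lambda)}{\Eb[\Theta(m+\psi)]}.
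\end{equation}

\textbf{Step 2: choice of $m$.} Let $\pk$ be the potential kernel of $\Zb^2$ (see \cite{LL}). It vanishes at $0$, equals $1$ at the neighbors of $0$, and is harmonic away from $0$. For $y\ne0$ it satisfies $\pk(y)\ge1\vee c\log|y|$. Let $\kappa$ be a large constant and $\lambda\ge6\kappa$. Put
\[
m_x=\tfrac34(\lambda+\kappa),\qquad m_y=\lambda+\kappa\,\pk(y-x)\quad(y\ne x).
\]
Since $x$ has at most three neighbors in $\omega$, we have $(Mm)_x\ge0$. Since $m_x\le\lambda$, and $\lambda+\kappa\pk(\cdot-x)$ is positive and harmonic away from $x$, we also have $(Mm)_y\ge0$ for $y\ne x$.

\textbf{Step 3: the denominator.} The matrix $M^{-1}$ is the Green's function of a simple random walk killed when it tries to use an edge outside $\omega$. At each visit to $x$ this walk is killed with probability at least $1/4$, so $\mathrm{Var}(\psi_x)\le4$. Started from $y\ne x$, it makes on average at most $2\pk(y-x)$ visits to $y$ before hitting $x$. It makes on average at most $M^{-1}(x,y)\le M^{-1}(x,x)\le4$ visits afterwards. Thus $\mathrm{Var}(\psi_y)\le6\pk(y-x)$.

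For large $\kappa$, a union bound shows that with probability at least $1/2$,
\[
|\psi_x|\le\kappa/2\qquad\text{and}\qquad|\psi_y|\le\kappa\,\pk(y-x)/2\quad\text{for all }y\ne x.
\]
On this event, $\rho=m+\psi$ is at least $\kappa$ everywhere, and $\rho_y\ge\lambda+\kappa\pk(y-x)/2$ for $y\ne x$. Every edge $e$ has an endpoint $y\ne x$, and then $J_e\ge\kappa^2\pk(y-x)/8$. Hence
\[
\Theta(m+\psi)\ge1-8\sum_{y\ne0}e^{-\kappa^2\pk(y)/8}\ge\frac12
\]
for large $\kappa$. So the denominator in \eqref{eq:tilt} is at least $1/4$. Since $\lambda-m_x\ge\lambda/8$, the numerator is at most $e^{-\lambda^2/512}$.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $p_0=20^{-9}$. Conditionally on $\Tc$, the set $\tilde\omega$ stochastically dominates $\omega\cup E(Y_{p_0})$.
\end{lemma}

\begin{proof}
The functions $w_e$ are increasing. By the Harris inequality, the law \eqref{eq:cond} dominates a family of independent absolute values of standard Gaussians. Each of these exceeds $1$ with probability more than $1/4$, and $1-e^{-1/4}>1/10$. Mark vertices with probability $1/4$ and edges with probability $1/10$, all independently. Then $\tilde\omega$ dominates the union of $\omega$ and of the marked edges of $D$ whose endpoints are both marked.

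Now let each $x\in D$ send a signal, independently with probability $1/20$, to each of nine targets: itself, its four neighbors and its four edges. Different targets receive signals independently. A vertex receives one with probability at most $1/4$, and an edge with probability at most $1/10$. The vertices that send all nine signals form a copy of $Y_{p_0}$. Every edge of $E(Y_{p_0})$ receives a signal, and so do both its endpoints.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dom}]
Choose $\lambda_0$ such that Lemma~\ref{lem:upper} applies and $p(\lambda_0)\le p_0$. Then combine \eqref{eq:exposed} with Lemmas~\ref{lem:upper} and~\ref{lem:lower}.
\end{proof}

\subsection{Proof of \eqref{eq:tail}}

Take $D=B_N$. By adjusting $C$, we may assume that $\lambda\ge\lambda_0$. If $\Dc_N(\lambda)$ fails, there is a $\lambda$-blocked $*$-path $z_0,\dots,z_k$ from the top side to the bottom side. Vertices on the sides are exposed and not covered, so $z_0,z_k\in H_\lambda$.

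Let $\mathcal C_i$ be the outermost cluster whose filling contains $z_i$. Note that $z_0\in\mathcal C_0$ and $z_k\in\mathcal C_k$. Suppose that $\mathcal C_i\ne\mathcal C_{i+1}$. Then $z_i$ and $z_{i+1}$ lie on the external boundaries of these two clusters. They are blocked and not covered, so $\rho>\lambda$ at both. They are neighbors or have a common neighbor in $B_N$, so $E(\{\rho>\lambda\})$ connects them. By \eqref{eq:exposed}, it follows that $z_0$ and $z_k$ are connected in $\omega\cup E(H_\lambda)$.

For $x\ne y$, Lemmas~\ref{lem:upper}, \ref{lem:lower} and~\ref{lem:lupu} give
\begin{align*}
\Pb\big(x,y\in H_\lambda,\ x\leftrightarrow y\text{ in }\omega\cup E(H_\lambda)\big)
&\le p(\lambda)^2\,\Pb\big(x\leftrightarrow y\text{ in }\omega\cup E(Y_{p_0}\cup\{x,y\})\big)\\
&\le\frac{p(\lambda)^2}{p_0^2}\,\Pb\big(x\leftrightarrow y\text{ in }\omega\cup E(Y_{p_0})\big)\le\frac{p(\lambda)^2}{p_0^2}\,G_{B_N}(x,y).
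\end{align*}
Fix $x$ on the top side. The sum of $G_{B_N}(x,y)$ over $y$ on the bottom side is four times the probability that the walk from $x$ exits through the bottom. By gambler's ruin, it is at most $4/(2N+2)$. Summing over $x$ gives $\Pb(\Dc_N(\lambda)^c)\le4p(\lambda)^2/p_0^2$. \qed

\section{Enhancements of the critical Brownian loop soup}\label{sec:enh}

\subsection{The decorated soup}

In this section, points of $\Zb^2$ are called \emph{sites}. The \emph{cell} of a site $b$ is $\square_b=\overline{Q_{1/2}(b)}$, and its \emph{core} is $\Delta_b=Q_{1/8}(b)$. A loop is \emph{free} if it is not contained in any core.

\begin{definition}
A \emph{decoration} is a random continuum $\Gamma\subset\overline{\Delta_0}$, coupled in an arbitrary way with $\Lf_{\Delta_0}$. It is \emph{essential} if, with positive probability, it is neither a point nor a subset of a filled cluster of $\Lf_{\Delta_0}$.
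\end{definition}

Given a decoration, we let $(\Lf_{\Delta_b},\Gamma_b)$, $b\in\Zb^2$, be independent translates of $(\Lf_{\Delta_0},\Gamma)$, independent of the free loops. Under $\Pb_q$, each site is also \emph{active} with probability $q$, independently of everything else. The \emph{data} of $b$ consist of $\Lf_{\Delta_b}$, $\Gamma_b$ and the state of $b$.

The \emph{objects} in an open set $U$ are the loops of $\Lf_U$, and the sets $\Gamma_b$ with $b$ active and $\overline{\Delta_b}\subset U$. Two objects are \emph{adjacent} if they are two loops that meet, or a set $\Gamma_b$ and a free loop that meet. We write $A\conn UZ$ if some finite chain of successively adjacent objects in $U$ starts with an object meeting $A$ and ends with one meeting $Z$.

For $L\ge1000$ and $j=1,2,3$, let $U_j=(-(20+j)L,(20+j)L)\times(-jL,jL)$.

\begin{theorem}\label{thm:enh}
For every essential decoration there is a constant $C$ such that, for all $L\ge1000$,
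\[
\Pb_1\big(\{x_1\le-20L\}\conn{U_3}\{x_1\ge18L\}\big)\ge1-\frac C{\log L}.
\]
\end{theorem}

For the rest of the section we fix an essential decoration. Constants may depend on its law.

\begin{lemma}\label{lem:tubes}
Let $a_1=(-\frac14,0)$ and $a_2=(\frac14,0)$. There are $\eps_0>0$ and deterministic disjoint continua $T_1,T_2\subset\overline{Q_{1/4}(0)}$, with $a_i\in T_i$, such that the following event has positive probability: $\Gamma$ meets both $T_1$ and $T_2$, and no cluster of $\Lf_{\Delta_0}$ meets both $T_1^{\eps_0}$ and $T_2^{\eps_0}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:SW}, the filled clusters and the remaining points form an upper semicontinuous decomposition of the sphere into non-separating continua. By Moore's theorem \cite{Moore}, the quotient is a sphere. Let $\pi$ be the quotient map. It is injective near $\partial Q_{1/4}(0)$, so $\pi(\overline{Q_{1/4}(0)})$ is a closed Jordan domain.

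With positive probability, $\Gamma$ contains two points $z_1,z_2$ with $\pi(z_1)\ne\pi(z_2)$. Join $\pi(z_i)$ to $\pi(a_i)$ by two disjoint arcs in this Jordan domain. The preimages of the arcs are disjoint continua, and no filled cluster meets both. Since the diameters of the filled clusters tend to $0$, the same is true of small neighborhoods of the preimages. We may therefore cover them by connected finite unions $T_1,T_2$ of closed dyadic squares, and take $\eps_0$ rational. There are countably many such triples $(T_1,T_2,\eps_0)$, so one of them works with positive probability.
\end{proof}

\subsection{A differential inequality}

Let $U$ be a bounded open set with connected complement. Let $A$ be a continuum that meets $U^c$, and let $Z$ be compact. Let $\mathcal K$ be the set of objects in $U$ joined to $A$ by a chain, and let $K$ be the union of $A$ and of these objects. The set $K$ is connected. Put
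\[
\Ks=\{y\in\Zb^2:\square_y\cap K\ne\emptyset\},\qquad\Ks[t]=\bigcup_{y\in\Ks}\overline{Q_t(y)}.
\]

\begin{proposition}\label{prop:russo}
For every integer $m\ge10$ there is $c_m>0$, independent of $U$, $A$, $Z$ and $q\in(0,1)$, such that
\[
\frac d{dq}\Pb_q\big(A\conn UZ\big)\ge c_m\,\Eb_q\Big[\ind_{Z\cap\Ks[m+5]=\emptyset}\sum_xp_q\big(x,U\setminus\Ks[5]\big)\Big].
\]
Here $p_q(x,V)=\Pb_q(\square_x\conn VZ)$, and the sum is over the sites $x$ with $10\le d(x,\Ks)\le m$ and $\overline{Q_{m+5}(x)}\subset U$.
\end{proposition}

\begin{proof}
By Russo's formula, the derivative is the expected number of sites whose state is pivotal. For each $x$ in the sum, we create a pivotal site near $x$ by inserting one loop.

\textbf{Step 1: exploration.} We discover $\mathcal K$ generation by generation. At each stage we reveal the free loops in $U$ that meet $A$ or an object already found. We also reveal the data of the sites whose cells meet $A$ or such an object. Let $\mathcal F$ be the total information revealed. Each stage examines a part of the configuration determined by the earlier stages. Hence, given $\mathcal F$, the free loops in $U$ that avoid $K$ and the data of the sites outside $\Ks$ are independent and have their original laws.

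Call a loop \emph{fresh} if it is such a free loop, or if it lies in the core of a site outside $\Ks$. Every loop of $\Lf_U$ is fresh, or belongs to $\mathcal K$, or lies in the core of a site of $\Ks$.

\textbf{Step 2: geometry.} Assume that $Z\cap\Ks[m+5]=\emptyset$, and let $x$ be a site in the sum. Put $r=d(x,\Ks)$, and choose $y\in\Ks$ with $d(x,y)=r$ by a fixed rule. Then $K$ does not meet $Q_{r-1/2}(x)$. Choose a site $b$ with $d(b,y)=3$ and $d(b,x)=r-3$. Note that $b\notin\Ks$.

We extend the sets $b+T_i$ by arcs drawn outside $\overline{Q_{1/4}(b)}$, except for their starting points. The first arc goes from $b+a_1$ to $\partial Q_{3/4}(y)$. It stays in $Q_4(y)$, avoids all closed cores, and crosses $\partial Q_{r-1}(x)$ only once. The second goes from $b+a_2$ to $\partial Q_{3/4}(x)$, stays in $Q_{r-1}(x)$ and avoids the first. This gives two disjoint continua
\[
\Sigma_1=(b+T_1)\cup(\text{first arc})\cup\partial Q_{3/4}(y),\qquad
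\Sigma_2=(b+T_2)\cup(\text{second arc})\cup\partial Q_{3/4}(x).
\]
We make all these choices depend only on $y-x$, up to translation, so there are finitely many cases. Fix $\eps<\eps_0\wedge\frac1{100}$ such that, in each case, $\Sigma_1^{2\eps}$ avoids $\Sigma_2^\eps$ and all closed cores other than $\overline{\Delta_b}$. Put
\[
R=(\Delta_b\cup\Sigma_1^{2\eps})\setminus\Sigma_2^\eps\subset Q_{4.1}(y).
\]

Let $\mathcal G_1$ be the set of loops in $\Sigma_1^\eps$ that meet $\Gamma_b$ and separate $\square_y$ from $\partial Q_1(y)$. Let $\mathcal G_2$ be the set of loops in $\Sigma_2^\eps$ that meet $\Gamma_b$ and separate $\square_x$ from $\partial Q_1(x)$. All these loops are free. On the event of Lemma~\ref{lem:tubes} at $b$, the set $\Gamma_b$ has a non-polar intersection with each connected open set $\Sigma_i^\eps$, so $\nu(\mathcal G_i)>0$. Let $E_0$ be the intersection of that event with $\{\nu(\mathcal G_1)\wedge\nu(\mathcal G_2)\ge\kappa\}$, where the constant $\kappa>0$ is so small that $\Pb(E_0)>0$ in each case.

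\textbf{Step 3: isolating $\Sigma_1$.} Let $E_1$ be the event that $E_0$ holds and that every cluster of fresh loops meeting $\Sigma_1^\eps$ is contained in $R$. The second condition fails exactly when some chain of fresh loops, all meeting $R$, starts from $\Sigma_1^\eps$ and leaves $R$. So $E_1$ depends only on the data of $b$ and on the fresh free loops that meet $R$. We claim that
\begin{equation}\label{eq:E1}
\Pb_q(E_1\mid\mathcal F)\ge c.
\end{equation}

Complete the fresh loops to a full soup by adding independent loops, and apply Lemma~\ref{lem:dust} with $\Delta=\Delta_b$ and $Q=Q_5(y)$. For a small constant $\eta$, the following has probability at least $\Pb(E_0)/2$: the event $E_0$ holds, and every cluster of $\Lf^\eta$ is a cluster of $\Lf_{\Delta_b}$ or has diameter less than $\eps$. A cluster of $\Lf^\eta$ that meets $\Sigma_1^\eps$ is then contained in $\Delta_b\setminus\Sigma_2^\eps$ in the first case, by $E_0$, and in $\Sigma_1^{2\eps}$ in the second. In both cases it lies in $R$.

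It remains to ask that no fresh free loop of diameter larger than $\eta$ meets $R$. This is an independent event. Such loops avoid $K\cup U^c$, which contains an unbounded closed connected set meeting $\square_y$. By Beurling's estimate, those with diameter in $[2^k,2^{k+1}]$ have $\nu$-mass at most $C2^{-k/2}$ for $k\ge0$. Their total mass is thus bounded in terms of $\eta$ alone, and \eqref{eq:E1} follows.

\textbf{Step 4: joining $\Gamma_b$ to $Z$.} Put $V=U\setminus\Ks[5]$. Let $E_2$ be the event that the soup has a loop in $\mathcal G_2$ and that $\square_x\conn VZ$. Given $\Gamma_b$, this event depends on the free loops contained in $\Sigma_2^\eps\cup V$, which avoid both $K$ and $R$, and on the data of sites outside $\Ks\cup\{b\}$. So $E_1$ and $E_2$ are independent given $\mathcal F$ and the data of $b$. Both conditions in $E_2$ are increasing in the free loops. By the Harris inequality and \eqref{eq:E1},
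\begin{equation}\label{eq:E2}
\Pb_q(E_1\cap E_2\mid\mathcal F)\ge c\,(1-e^{-\kappa})\,p_q(x,V).
\end{equation}

\textbf{Step 5: inserting a loop.} Suppose that $E_1\cap E_2$ holds, and add a loop $\gamma\in\mathcal G_1$ to the soup. We check that $b$ becomes pivotal. The loop $\gamma$ meets $K$, because $K$ is connected and meets both $\square_y$ and $U^c$.

If $b$ is active, then $\gamma$ is adjacent to $\Gamma_b$, which is adjacent to a loop of $\mathcal G_2$. This loop meets an object of the chain from $\square_x$ to $Z$. So $A\conn UZ$.

If $b$ is inactive, the objects joined to $A$ are those of $\mathcal K$, the loop $\gamma$, and the clusters of fresh loops that meet $\gamma$. Indeed, $\gamma$ and these clusters lie in $R$, which avoids the closed cores of all other sites. Since $K\cup R$ does not meet $Z$, there is no connection.

Now fix a deterministic pair $(x,y)$. Let $H_{x,y}$ be the event that this pair occurs in Step~2 and that $E_1\cap E_2$ holds. On $H_{x,y}$ the soup has no loop in $\mathcal G_1$, since such a loop would belong to $\mathcal K$ and meet $\square_b$. So in any configuration there is at most one $\gamma\in\Lf\cap\mathcal G_1$ whose removal yields $H_{x,y}$. By the Mecke formula for the free loops,
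\[
\Pb_q(b\text{ is pivotal})\ge\Eb_q\sum_{\gamma\in\Lf\cap\mathcal G_1}\ind_{H_{x,y}}(\Lf\setminus\{\gamma\})=\Eb_q\big[\nu(\mathcal G_1)\ind_{H_{x,y}}\big]\ge\kappa\,\Pb_q(H_{x,y}).
\]
Each site $b$ arises from a bounded number of pairs. Summing over $(x,y)$ and using \eqref{eq:E2} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:enh}}

Let $A=\{-20L\}\times[-3L,3L]$ and $Z=[19L,21L]\times[-3L,3L]$. Define $K$ and $\Ks$ from $A$ in the domain $U_3$, and let $\mathcal N$ be the event that $K\subset\{x_1<18L\}$. It suffices to show that $\Pb_1(\mathcal N)\le C/\log L$.

\textbf{Step 1: reduction to a count of contacts.} Fix a value of $\Ks$ compatible with $\mathcal N$, and put
\[
S=U_2\setminus\Ks[15],\qquad S'=U_1\setminus\Ks[100].
\]
Both sets have connected complement. In an independent decorated soup, define $K'$ and $\Ks'$ in the same way as $K$ and $\Ks$, but from $Z$ in the domain $S$. Let
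\[
\chi(q)=\Eb_q\,\#\{z\in\Ks':d(z,\Ks)\le300\}=\sum_{z:\,d(z,\Ks)\le300}\Pb_q\big(\square_z\conn SZ\big).
\]
This function is non-decreasing. We will prove that, uniformly in $\Ks$,
\begin{equation}\label{eq:chi}
\chi(1/2)\ge c\log L.
\end{equation}
A site $z$ that contributes to $\chi$ satisfies $d(z,\Ks)\ge10$ and $\overline{Q_{305}(z)}\subset U_3$. Also $S\subset U_3\setminus\Ks[5]$. So Proposition~\ref{prop:russo} with $m=300$, together with \eqref{eq:chi}, gives
\[
1\ge\int_{1/2}^1\frac d{dq}\Pb_q\big(A\conn{U_3}Z\big)\,dq\ge c\log L\int_{1/2}^1\Pb_q(\mathcal N)\,dq\ge\frac c2\,\log L\ \Pb_1(\mathcal N).
\]
It remains to prove \eqref{eq:chi}.

\textbf{Step 2: the derivative of $\chi$.} Let $\mathsf F$ be the set of sites $z$ with $d(z,\Ks)=110$ and $Q_2(z)\subset U_1$, and let $F\subset S'$ be the union of their cells. For $w\in S'$, let $u(w)$ be the probability that a Brownian motion from $w$ hits $\overline{K'}$ before leaving $S'$. We claim that
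\begin{equation}\label{eq:chiprime}
\chi'(q)\ge c\,\Eb_q\int_Fu(w)\,dw-C\chi(q).
\end{equation}

Call $z\in\mathsf F$ \emph{far} if $d(z,\Ks')\ge20$. Put $V=S\setminus\Ks'[5]$. Its complement is connected, because $Z$ meets $U_2^c$. Let $\mathsf X$ be the set of sites $x$ with $d(x,\Ks')=10$ whose cell meets $S'$. These sites satisfy $\overline{Q_{15}(x)}\subset S$.

A Brownian path in $S'$ from a far site $z$ to $\overline{K'}$ must hit a cell $\square_x$ with $x\in\mathsf X$ before leaving $V$. Since $G_V(\cdot,x)\ge c$ on $\square_x$, we get
\[
u(z)\le C\sum_{x\in\mathsf X}G_V(z,x).
\]
By Lemma~\ref{lem:two} with radii $1/2$, the term $G_V(z,x)$ is at most a constant times the probability that $\square_x$ and $\square_z$ are joined by an independent soup in $V$. We now apply Proposition~\ref{prop:russo} with $m=10$ and with $(S,Z,\square_z)$ in place of $(U,A,Z)$. Summing over $z\in\mathsf F$ gives
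\[
\chi'(q)\ge c\,\Eb_q\sum_{z\text{ far}}u(z).
\]
For far $z$, Harnack's inequality gives $u(z)\ge c\int_{\square_z}u$. Each other $z\in\mathsf F$ is within distance $20$ of a site counted by $\chi$, so these contribute at most $C\chi(q)$ to $\Eb_q\int_Fu$. This proves \eqref{eq:chiprime}.

\textbf{Step 3: Hardy's inequality.} For $w\in S'$, put
\[
\delta(w)=\dist(w,(S')^c),\qquad h(w)=\int_FG_{S'}(w,w')\,dw'.
\]
Every point of $F$ is within Euclidean distance $15$ of one of the squares making up $\Ks[100]$. Hence $\delta\le15$ on $F$, and $h\le C$.

The function $v=h\wedge u$ is non-negative and superharmonic in $S'$, and it is bounded by the Green potential $h$. It is therefore the Green potential of a measure $\mu$. Its energy satisfies
\[
\int v\,d\mu\le\int h\,d\mu=\int_Fv\le\int_Fu.
\]
In particular $v\in H^1_0(S')$, and $\frac12\int|\nabla v|^2=\int v\,d\mu$. In a simply connected planar domain, one has $\int|\nabla v|^2\ge\frac1{16}\int v^2/\delta^2$ for all $v\in H_0^1$ \cite{Anc}. Applying this in each component of $S'$, we obtain
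\[
\int_Fu\ge\frac1{32}\int_{S'}\frac{(h\wedge u)^2}{\delta^2}.
\]

Let $z_0=(20L,0)$, so that $\delta(z_0)=L$ and $\Db(z_0,L/4)\subset Z$. Let $w\in S'$ satisfy $\delta(w)\le L/100$. By Lemma~\ref{lem:two} in $S'$, the set $K'$ meets $\Db(w,\delta(w)/4)$ with probability at least $c\,G_{S'}(z_0,w)$. When it does, $u(w)\ge c$, since $K'$ is connected and leaves $\Db(w,\delta(w))$. As $h\le C$, we conclude that
\begin{equation}\label{eq:hardy}
\Eb_q\int_Fu\ge c\int_{S'\cap\{\delta\le L/100\}}G_{S'}(z_0,w)\,\frac{h(w)^2}{\delta(w)^2}\,dw.
\end{equation}

\textbf{Step 4: every scale contributes.} Let $W$ be a Brownian motion from $z_0$. With probability at least $c$, it reaches $A$ without leaving $\{|x_2|\le L/2,\ x_1\le20.5L\}$. It then hits $F$ before leaving $S'$. Hence $h(z_0)\ge c$.

For each $k$ with $100\le4^k\le L/200$, let $\zeta_k$ be the first time at which $\delta(W_t)=4^k$. The function $h$ is bounded, and harmonic on $\{\delta>15\}$. So $\Eb[h(W_{\zeta_k})]=h(z_0)$, and thus $\Eb[h(W_{\zeta_k})^2]\ge c$.

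Let $I_k$ be the time interval from $\zeta_k$ until the exit from $\Db(W_{\zeta_k},4^k/2)$. During $I_k$, we have $4^k/2<\delta(W_t)<3\cdot4^k/2$, so these intervals are disjoint. By Harnack's inequality we also have $h(W_t)\ge c\,h(W_{\zeta_k})$ during $I_k$. Given the past at time $\zeta_k$, the mean length of $I_k$ is $c\,16^k$. Therefore the integral in \eqref{eq:hardy} is at least
\[
\sum_k\Eb\int_{I_k}\frac{h(W_t)^2}{\delta(W_t)^2}\,dt\ge c\log L
\]
for $L$ large, which we may assume.

By \eqref{eq:chiprime}, we now have $\chi'(q)\ge c\log L-C\chi(1/2)$ for $q\le1/2$. Integrating over $(0,1/2)$ gives \eqref{eq:chi}. \qed

\section{The phase transition}\label{sec:proof}

\subsection{Finite-size criterion and exponential decay}

Let $R_n=([-8n,8n]\times[-n,n])\cap\Zb^2$. Let $\theta_n(\lambda)$ be the probability that a $*$-path of vertices that are $\lambda$-blocked for $\Lc_{R_n}$ joins $\{x_1\le-5n\}$ to $\{x_1\ge5n\}$. For a small universal $\eps_*>0$, fixed below, define
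\[
\lambda_c=\sup\{\lambda\ge0:\ \theta_n(\lambda)>1-\eps_*\text{ for some }n\ge1\}.
\]
Each $\theta_n$ is continuous and non-increasing, with $\theta_n(0)=1$. So $\lambda_c>0$, and
\begin{equation}\label{eq:crit}
\theta_n(\lambda)\le1-\eps_*\qquad\text{for all }n\ge1\text{ and all }\lambda\ge\lambda_c.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i), and of $\lambda_c<\infty$]
Let $\lambda<\lambda_c$, and fix $n$ with $\theta_n(\lambda)>1-\eps_*$. We first set aside some randomness, to be used near the sides of the box. Let $\Psi$ be the distribution function of $\tau_x$. For $s\in(0,1)$ we can write $\tau_x=\tau'_x\vee\tau''_x$, where $\tau'_x$ and $\tau''_x$ are independent with distribution functions $\Psi^{1-s}$ and $\Psi^s$. The law of $\tau'_x$ tends to that of $\tau_x$ in total variation as $s\to0$. So for small $s$, the bound $\theta_n(\lambda)>1-\eps_*$ still holds with $\tau'$ in place of $\tau$.

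Place a copy of $R_n$ along each edge of the lattice $8n\Zb^2$, centered at the midpoint of the edge. Call $v\in8n\Zb^2$ \emph{good} if the four copies attached to $v$ are crossed as in the definition of $\theta_n$, each for its own soup and using $\tau'$. The crossing attached to an edge traverses the square $v+[-n,n]^2$ at each endpoint $v$. Horizontal and vertical $*$-crossings of a square are $*$-connected. So a path of good sites yields a blocked $*$-path.

The good sites form a percolation with bounded range of dependence and density at least $1-4\eps_*$. We choose $\eps_*$ so that it dominates a highly supercritical Bernoulli percolation \cite{LSS}. Then, with probability at least $1-Ce^{-cN}$, there are $cN$ disjoint good paths from the top row to the bottom row of sites in
\[
[-N/4,N/4]\times[-N+12n,N-12n].
\]
For large $N$, any one of them prevents $\Dc'_N(\lambda)$.

The corresponding blocked paths can be extended to the top and bottom of $B_N$ by disjoint vertical segments of length at most $Cn$. For each path, independently and with probability at least $c$, we have $\tau''>\lambda^2/2$ on both of its segments. This prevents $\Dc_N(\lambda)$, which proves (i). Together with \eqref{eq:tail}, it shows that $\lambda_c<\infty$.
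\end{proof}

\subsection{Blocked sets at and above the critical level}

\begin{proposition}\label{prop:noglue}
Let $\lambda\ge\lambda_c$. For each $N$, let $\Gamma^N\subset B_N$ be a function of $\Lc_N$ which is either a single vertex or a $*$-connected set of $\lambda$-blocked vertices. Let $(\Lf_{Q_1(0)},\Gamma)$ be a subsequential limit in law of $(N^{-1}\Lc_N,N^{-1}\Gamma^N)$. Then almost surely $\Gamma$ is a point or is contained in a filled cluster.
\end{proposition}

\begin{proof}
Suppose not. After scaling by $1/8$, the set $\Gamma$ is an essential decoration. By Theorem~\ref{thm:enh}, we can fix an integer $L$ for which the decorated soup crosses $U_3$ with probability larger than $1-\eps_*$.

Put $n=24LN$, and consider $\Lc_{R_n}$ scaled by $1/(8N)$. The scaled rectangle contains $U_3$. The boxes $8Nb+B_N$ are disjoint and correspond to the cores. Each such box contained in $R_n$ carries its own soup and a copy $\Gamma_b^N$ of $\Gamma^N$. These pairs are independent of each other and of the remaining loops. Along the subsequence, the whole configuration therefore converges in law to the decorated soup with $q=1$. By Skorokhod's theorem, we may assume that it converges almost surely.

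We next observe that adjacent objects overlap. Let $\gamma$ be a loop of the soup. By the Mecke formula, we may regard it as independent of any other given loop and, if it is free, of the sets $\Gamma_b$. Immediately after a Brownian path first hits a given compact set, it makes closed loops around the hitting point. So almost surely:
\begin{itemize}
\item if two loops $\gamma,\gamma'$ meet, then $O(\gamma)$ meets $\gamma'$, and hence meets $O(\gamma')$;
\item if a free loop $\gamma$ meets $\Gamma_b$, then $O(\gamma)$ meets $\Gamma_b$, and $\Gamma_b$ is not a point.
\end{itemize}

Consider a finite chain in $U_3$ from $\{x_1\le-20L\}$ to $\{x_1\ge18L\}$. By the overlap property, we can replace each loop $\gamma$ of the chain by an arc in $O(\gamma)$, so that these arcs and the sets $\Gamma_b$ of the chain form a connected set joining $\{x_1<-15L\}$ to $\{x_1>15L\}$.

By Lemma~\ref{lem:BCL}, a fixed neighborhood of the arcs eventually contains only covered vertices. For each $\Gamma_b$ in the chain, the set $\Gamma^N_b$ is eventually not a single vertex. It is then $\lambda$-blocked for the soup in its own box, hence also for $\Lc_{R_n}$. It converges to $\Gamma_b$, so it enters the neighborhoods of the adjacent arcs. Thus the crossing in the definition of $\theta_n$ eventually exists.

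By Fatou's lemma, $\theta_{24LN}(\lambda)>1-\eps_*$ for large $N$ in the subsequence. This contradicts \eqref{eq:crit}.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main}(ii) and Theorem~\ref{thm:limit}}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $\Gamma^N$ be a $\lambda$-blocked top-bottom $*$-crossing of $B_N$ if there is one, and $\{0\}$ otherwise. If $\Pb(\Dc_N(\lambda))$ did not tend to $1$, some subsequential limit $\Gamma$ would join two opposite sides of the square with positive probability. This contradicts Proposition~\ref{prop:noglue}, because filled clusters do not touch the boundary.

The same argument for crossings of $B_{N/2}$ gives
\[
\limsup_{N\to\infty}\Pb(\Dc'_N(\lambda)^c)\le\Pb\big(\text{some filled cluster of }\Lf_{Q_1(0)}\text{ has diameter at least }1\big),
\]
which is less than $1$ by Lemma~\ref{lem:SW}. Finally, with positive probability some loop $\gamma$ has $[-\frac12,\frac12]^2\subset O(\gamma)$. By Lemma~\ref{lem:BCL}, this gives $\limsup_N\Pb(\Dc'_N(\lambda))<1$.
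\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Consider the countably many discs $\Db$ with rational center and radius whose closure lies in $Q_1(0)$. If $\mathcal O_N(\lambda)$ misses $N\Db$, planar duality gives a $*$-connected set of $\lambda$-blocked vertices that meets every lattice path from $N\Db$ to $B_N^c$. Call this set $\Gamma^N_\Db$, and put $\Gamma^N_\Db=\{0\}$ otherwise.

From any subsequence we can extract a further one along which the rescaled soup, the set $N^{-1}\mathcal O_N(\lambda)$ and all the sets $N^{-1}\Gamma^N_\Db$ converge jointly in law. Denote the limits by $\Lf_{Q_1(0)}$, $\mathcal O$ and $\Gamma_\Db$, and assume that the convergence is almost sure. By Lemma~\ref{lem:BCL}, $\mathcal O$ avoids the interiors of the filled clusters. So it is contained in the CLE$_4$ carpet.

Conversely, let $z\in Q_1(0)\setminus\mathcal O$, and choose a disc $\Db\ni z$ whose closure misses $\mathcal O$. Then $\Gamma_\Db$ meets every path from $\Db$ to infinity, so it is not a point. By Proposition~\ref{prop:noglue}, it lies in a filled cluster. The complement of this filled cluster is connected, so the filled cluster contains $\Db$. Hence $z$ is not in the CLE$_4$ carpet.

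Thus $\mathcal O$ contains the part of the carpet lying in the open square. This part is dense in the carpet, because the filled clusters are disjoint and do not touch the boundary. Since $\mathcal O$ is closed, it equals the CLE$_4$ carpet.
\end{proof}

\end{document}
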